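\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\E{\mathrm{E}}
\def\Pr{\mathrm{Pr}}
\def\rd{\mathrm{d}}
\def\la{\lambda}
\def\Phb{\overline\Phi}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\Im{\operatorname{Im}}

\begin{document}

\title{A Finite-Sample Wilks Theorem for\\ Right Censored Lifetime Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under right censoring, confidence intervals for a linear functional of the lifetime distribution, such as the restricted mean, are calibrated by a normal or chi-squared limit. We show that chi-squared calibration can be made valid at every sample size. The censored sample is converted into pseudo-observations, the zeros of a polynomial computed by a Kaplan--Meier type recursion. The empirical likelihood interval based on them and on three artificial points has at least its nominal coverage. This holds for every bounded functional, every level, and all continuous lifetime and censoring distributions, and the interval has the efficient length to first order. It follows that the classical nonparametric likelihood ratio interval and Greenwood's interval have guaranteed coverage once they are widened by a term of order $1/m$, where $m$ is the number at risk at the end of follow-up. This order cannot be improved. The method extends to several samples, and so to the difference of two restricted means.
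\end{abstract}

\noindent{\it AMS subject classifications}. Primary 62N01, 62G15; Secondary 60E15, 26C10.

\section{Introduction}

Consider a lifetime $Y$ with distribution function $F$ and an independent censoring time $C$ with distribution function $G$, both unknown. The data are $n$ independent copies of $Z=\min(Y,C)$ and $\delta=I[Y\le C]$. We want a confidence interval for
\begin{equation}\label{theta}
\theta_0=\E\,\xi(Y)=\int\xi\,\rd F,
\end{equation}
or more generally for the solution of an equation $\E\,g(Y,\theta)=0$.

The empirical likelihood (EL) method of Owen (1988) has been adapted to this problem in two ways. The first profiles the censored data likelihood. It goes back to Thomas \& Grunkemeier (1975), and its $\chi^2_1$ limit is treated by Murphy \& van der Vaart (1997) and Zhou (2016). The second applies Owen's ratio to estimated scores. Wang \& Jing (2001) and Qin \& Zhao (2007) obtained a scaled $\chi^2_1$ limit in this way. He, Liang, Shen \& Yang (2012) removed the scale factor by using estimated influence functions. Their aim was accurate coverage, but their theorem is a limit theorem. In their simulations a nominal 90\% interval for the mean residual life covers as rarely as 66\% of the time.

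Undercoverage of EL is familiar from complete data (Tsao, 2004). The usual remedies are Bartlett correction (DiCiccio, Hall \& Romano, 1991) and artificial data points (Chen, Variyath \& Abraham, 2008; Emerson \& Owen, 2009), and their justification is again asymptotic. A guarantee at a fixed sample size needs a bound on $\xi$ (Bahadur \& Savage, 1956). Given a bound, complete data admit intervals that are both valid and asymptotically efficient. See Romano \& Wolf (2000), Martinez-Taboada \& Ramdas (2026), and the interval of Gaffke (2005), proved valid by Vlassis \& Thomas (2026) and efficient by Ming et al.\ (2026). These constructions start from independent variables with mean $\theta_0$. A censored sample does not supply such variables, because the weight of each observation depends on the unknown $G$.

Much less is available under censoring. The inequality of Bitouz\'e, Laurent \& Massart (1999) does not give intervals of efficient length. The beta product procedure of Fay, Brittain \& Proschan (2013) concerns a single survival probability. Its published guarantee is for progressive type II censoring, with simulation evidence for independent censoring (Fay, Mateja \& Grieco, 2026). We know of no published interval for a general functional \eqref{theta} that is valid for every $n$, $F$ and $G$ and has efficient length.

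This paper gives such an interval. Its signed root statistic $r(\theta)$ satisfies
\[
\Pr\{r(\theta_0)\ge z\}\le\Phb(z)\qquad\text{for all }n,\ F,\ G\text{ and }z>0,
\]
where $\Phb$ is the standard normal tail. Thus Wilks' theorem holds as an inequality, with no remainder. The result also transfers to the intervals in common use. Suppose $0\le\xi\le1$, fix an integer $N$, and suppose at least $N$ subjects are followed beyond the time after which $\xi$ is constant. Then it suffices to move the likelihood ratio limits, or Greenwood's limits, outward by $(9+6z+4z^2)/N$. Section 2 says what to do when fewer subjects remain.

The proof has two parts. First we replace the sample by $N$ pseudo-observations. They are dependent, but they satisfy a leave-one-out inequality for concave functions in which $G$ does not appear. Second we show that this inequality alone implies the normal tail bound. For that we bound the indicator of the rejection region by an expression whose mean is at most $\Phb(z)$, as in Stein's method (Stein, 1986). For complete data, leave-one-out bounds are the subject of the preprint {\it Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality} (2026). The inequality available under censoring is weaker than the complete data identity, and the difference has to be absorbed by smoothing.

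Section 2 contains the assumptions and examples. The pseudo-observations and the leave-one-out inequality are in Section 3. Section 4 gives the confidence intervals, and Section 5 treats several samples. The lemmas are proved in the Appendix.

\section{Preliminaries, Assumptions and Examples}

We assume that $F$ and $G$ are continuous. We allow $C=\infty$ with positive probability, so complete data are included. Nothing is assumed about the supports of $F$ and $G$. The function $\xi$ is measurable with values in $[0,1]$, and need not be monotone. We describe lower confidence limits throughout. Upper limits are obtained by applying the same construction to $1-\xi$.

Number the subjects so that $Z_1<\dots<Z_n$, and let $R_j=n-j+1$ be the number at risk at $Z_j$. Fix an integer $N$ with $2\le N\le n$, before seeing the data. An uncensored observation has the value $v_j=\xi(Z_j)$. If one of the last $N$ observations is censored, we regard it as uncensored and give it the least favorable value
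\[
v_j=\inf_{y>Z_j}\xi(y).
\]
The result is called the {\it completed sample}.

Let $\hat w_j$ be the Kaplan--Meier masses of the completed sample, with $\hat w_j=0$ at censored points. Put $\hat S_j=\sum_{i>j}\hat w_i$ and $\hat\mu_j=\hat S_j^{-1}\sum_{i>j}\hat w_iv_i$. The Kaplan--Meier integral and Greenwood's estimate of its variance are
\[
\hat\theta=\sum_j\hat w_jv_j,\qquad
V=\sum_{j<n,\ j\text{ uncensored}}\frac{\hat S_j^2(v_j-\hat\mu_j)^2}{R_j(R_j-1)}.
\]
Both can be computed backward in time. Start from the last $N$ values, with $\hat\theta$ their mean and $V=N^{-2}\sum(v_j-\hat\theta)^2$. A censored observation changes nothing. An uncensored one, with value $v$ and $R$ at risk, gives the simultaneous update
\begin{equation}\label{rec}
\hat\theta\leftarrow\hat\theta+\frac{v-\hat\theta}{R},\qquad
V\leftarrow\Big(1-\frac1R\Big)^2V+\Big(1-\frac1R\Big)\frac{(v-\hat\theta)^2}{R^2}.
\end{equation}
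For a probability vector $w$ on the uncensored points of the completed sample, the likelihood is
\[
\ell(w)=\prod_{j\text{ uncensored}}w_j\prod_{j\text{ censored}}\ \sum_{i>j}w_i .
\]
The nonparametric likelihood ratio lower limit at the normal quantile $z>0$ is
\[
\theta_L=\min\Big\{\sum_jw_jv_j:\ -2\log\{\ell(w)/\ell(\hat w)\}\le z^2\Big\}.
\]
Allowing mass at other points can only lower $\theta_L$, so our results apply to that version too.

Suppose that $\xi$ is constant on $(\tau,\infty)$, and let $m=\#\{j:Z_j>\tau\}$. When $m\ge N$, completion has no effect: $\hat\theta$, $V$ and $\theta_L$ are the usual quantities, in which subjects followed beyond $\tau$ count as fully observed.

\medskip\noindent{\bf Examples}

1. $\xi(y)=I[y>\tau]$ gives the survival probability at $\tau$.

2. $\xi(y)=\{\min(y,\tau)/\tau\}^k$ gives the restricted moments. For $k=1$, $\tau\theta_0$ is the restricted mean survival time.

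3. Let $\theta$ be defined by $\E\,g(Y,\theta)=0$, with known bounds $g_0\le g(\cdot,\theta)\le g_1$. A candidate $\theta$ is tested by asking whether $\xi=\{g(\cdot,\theta)-g_0\}/(g_1-g_0)$ has mean $-g_0/(g_1-g_0)$. This covers quantiles, and the restricted forms of the mean residual life and of the length-biased functionals listed by He et al.\ (2012).

\section{Pseudo-observations and a Leave-One-Out Inequality}

For a polynomial $p(u)$ of degree $d$, an integer $R>d$ and $v\in[0,1]$, define
\begin{equation}\label{L}
L_{R,v}\,p(u)=\Big(1-\frac dR\Big)p(u)+\frac{u-v}{R}\,p'(u).
\end{equation}
For fixed $d$ this map is linear and takes monic polynomials to monic polynomials.

Start from $P(u)=\prod_{j>n-N}(u-v_j)$ and go through $j=n-N,\dots,1$. Replace $P$ by $L_{R_j,v_j}P$ if observation $j$ is uncensored, and leave $P$ unchanged otherwise. The zeros $x_1,\dots,x_N$ of the final polynomial $P$ are the {\it pseudo-observations}.

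\begin{lem}\label{basic}
(1) If the zeros of $p$ lie in $[0,1]$, so do those of $L_{R,v}p$, and the ordered zeros of $L_{R,v}p$ are nondecreasing functions of the zeros of $p$.

(2) The pseudo-observations have mean $\hat\theta$, and $N^{-2}\sum_l(x_l-\hat\theta)^2\le V\le1/N$.
\end{lem}

\begin{rem}
The recursion is the redistribution to the right of Efron (1967), carried out for $N$ subjects at once. Choose $N$ subjects at random. Whenever a chosen subject is censored in the completed sample, replace it by a random unchosen subject still at risk. Then $P(u)$ is the average of $\prod(u-v_j)$ over the resulting sets. For complete data and $N=n$, the pseudo-observations are the values $\xi(Y_j)$ themselves.
\end{rem}

Let $\K$ be the convex hull of the monic polynomials of degree $N-1$ with all zeros in $[0,1]$. It is compact, and $L_{R,v}$ maps it into itself for $R\ge N$. In this section $h$ denotes a continuous concave function on $\K$. For a monic $P$ with zeros $x_1,\dots,x_N$ in $[0,1]$, write $p_l=P/(u-x_l)$, so that $P'/N$ is the average of the $p_l$. Put
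\[
Th(P)=\frac1N\sum_{l=1}^Nx_l\,h(p_l),\qquad
MP=\frac1N\sum_{l=1}^Nx_l\,p_l=\frac{uP'}{N}-P .
\]
Say that a real monic polynomial $q$ of degree $N-1$ {\it interlaces} $P$ if $\Im\{P(u)/q(u)\}>0$ whenever $\Im u>0$.

\begin{lem}\label{spread}
(1) If $MP=\sum_jb_jq_j$, where $b_j\ge0$ and each $q_j$ interlaces $P$, then each $q_j$ lies in $\K$ and $Th(P)\le\sum_jb_jh(q_j)$.

(2) For $R>N$ and $v\in[0,1]$,
\[
Th(L_{R,v}P)\le\frac vR\,h(P'/N)+\Big(1-\frac1R\Big)T(h\circ L_{R-1,v})(P).
\]
\end{lem}

We shall also use two identities that follow directly from \eqref{L}. For $P$ of degree $N$, $p$ of degree $N-1$ and $R>N$,
\begin{equation}\label{ids}
(L_{R,v}P)'=L_{R,v}P',\qquad L_{R,v}\,p=\frac1R\,p+\Big(1-\frac1R\Big)L_{R-1,v}\,p .
\end{equation}

Let $P^\circ$ be constructed like $P$, but with the true values $\xi(Y_j)$ for the last $N$ subjects, whether or not they are censored. This polynomial is not observable. By Lemma \ref{basic}(1), its ordered zeros are at least as large as the pseudo-observations.

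\begin{thm}\label{loo}
For every continuous concave $h$ on $\K$,
\begin{equation}\label{weak}
\E\,Th(P^\circ)\le\theta_0\,\E\,h\big((P^\circ)'/N\big).
\end{equation}
\end{thm}

\begin{proof}
For a group of $r\ge N$ subjects, let $P_{(r)}$ be the polynomial $P^\circ$ of the group, and let $p_{(r)}=P_{(r)}'/N$. For a group of $N-1$ subjects let $p_{(N-1)}=\prod\{u-\xi(Y_i)\}$. If the first subject to leave a group of $r\ge N$ dies, with value $v$, then $p_{(r)}=L_{r,v}\,p_{(r-1)}$, where $p_{(r-1)}$ belongs to the remaining subjects. This follows from \eqref{ids} for $r>N$, and from the product rule for $r=N$. If that subject is censored and $r>N$, then $p_{(r)}=p_{(r-1)}$.

For $t$ with $\Pr(Z>t)>0$, let $\E_t$ refer to independent subjects each conditioned on $Z>t$. Put $\mu(t)=\E\{\xi(Y)\mid Y>t\}$ and $e_r(t,h)=\E_t\,h(p_{(r)})$. We prove by induction on $r\ge N$ that, for all $t$ and $h$,
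\[
\text{(a)}\quad e_{r-1}(t,h)\le e_r(t,h),\qquad\qquad
\text{(b)}\quad\E_t\,Th(P_{(r)})\le\mu(t)\,e_{r-1}(t,h).
\]
With $r=n$ and $t=0$, these give \eqref{weak}.

For $r=N$, the zeros of $P_{(N)}$ are independent with mean $\mu(t)$. Hence (b) is an equality, and (a) is Jensen's inequality.

Let $r>N$. Denote by $(s,\delta)$ the time and status of the first exit from the group. Put $v=\xi(s)$ and $h^*=h\circ L_{r-1,v}$, which is again concave. Given $(s,\delta)$, the subject who leaves is uniformly distributed over the group, and the others are independent and conditioned on $Z>s$. If $\delta=0$, the lifetime of the subject who leaves is independent of the others and has the law of $Y$ given $Y>s$. To shorten formulas write
\[
e=e_{r-1}(s,h),\qquad e^-=e_{r-2}(s,h),\qquad e^*=e_{r-2}(s,h^*).
\]
By the induction hypothesis (a), $e^-\le e$ and $e^*\le e_{r-1}(s,h^*)$.

Tag one subject, with lifetime $Y'$, and let $q$ be the polynomial $p_{(r-1)}$ of the other $r-1$. Given the first exit, $\xi(Y')$ and $h(q)$ are independent, with the following conditional means.
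\[
\begin{array}{llll}
\text{first exit}&\text{probability given }(s,\delta)&\xi(Y')&h(q)\\ \hline
\text{tagged subject dies}&\delta/r&v&e\\
\text{another subject dies}&\delta(1-1/r)&\mu(s)&e^*\\
\text{tagged subject is censored}&(1-\delta)/r&\mu(s)&e\\
\text{another subject is censored}&(1-\delta)(1-1/r)&\mu(s)&e^-\text{ or }e
\end{array}
\]
The last entry is $e^-$ if $r-1>N$. It is $e$ if $r-1=N$, because a group of size $N$ ignores censoring. Since $e^-\le e$ and $\mu\ge0$, we obtain
\begin{align}
e_{r-1}(t,h)=\E_t\,h(q)&\le\E_t\Big[\delta\Big\{\frac er+\Big(1-\frac1r\Big)e^*\Big\}+(1-\delta)e\Big],\label{up}\\
\mu(t)e_{r-1}(t,h)=\E_t\,\xi(Y')h(q)&\ge\E_t\Big[\delta\Big\{\frac{ve}r+\Big(1-\frac1r\Big)\mu(s)e^*\Big\}+(1-\delta)\mu(s)e^-\Big].\label{down}
\end{align}

Now
\[
e_r(t,h)=\E_t\big[\delta\,e_{r-1}(s,h\circ L_{r,v})+(1-\delta)e\big].
\]
By \eqref{ids} and concavity, $h\circ L_{r,v}\ge h/r+(1-1/r)h^*$. So $e_r(t,h)$ is at least the right side of \eqref{up}, which proves (a).

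For (b), let $P_{(r-1)}$ and $p_{(r-1)}$ belong to the subjects who remain after the first exit. Lemma \ref{spread}(2) gives
\[
Th(P_{(r)})\le\delta\Big\{\frac vr\,h(p_{(r-1)})+\Big(1-\frac1r\Big)Th^*(P_{(r-1)})\Big\}+(1-\delta)\,Th(P_{(r-1)}).
\]
Condition on $(s,\delta)$ and apply the induction hypothesis (b) to $h^*$ and to $h$. It follows that $\E_t\,Th(P_{(r)})$ is at most the right side of \eqref{down}, which proves (b).
\end{proof}

\begin{rem}
For independent observations with mean $\theta_0$ one has $\E\,Th(P)=\theta_0\,\E\,N^{-1}\sum_lh(p_l)$. In \eqref{weak} the average over $l$ is taken inside the concave function, which makes the right side larger. This is the only property of the law of the data that is used below.
\end{rem}

\section{Empirical Likelihood Ratios and Confidence Intervals for $\theta_0$}

For $\theta\in[0,1]$ consider the $N+3$ numbers
\[
(W_1,\dots,W_{N+3})=(x_1-\theta,\ \dots,\ x_N-\theta,\ -3,\ -3,\ -3).
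\]
Owen's ratio and its signed root are
\begin{gather*}
\mathcal R(\theta)=\sup\Big\{\prod_i(N+3)w_i:\ w_i\ge0,\ \sum_iw_i=1,\ \sum_iw_iW_i=0\Big\},\\
r(\theta)=\operatorname{sign}\Big(\sum_iW_i\Big)\sqrt{-2\log\mathcal R(\theta)},
\end{gather*}
with $\sup\emptyset=0$. By the usual Lagrange duality, for $z>0$ we have $r(\theta)\ge z$ if and only if
\begin{equation}\label{dual}
\sup_{0\le\la<1/3}\Big[3\log(1-3\la)+\sum_{l=1}^N\log\{1+\la(x_l-\theta)\}\Big]\ge\frac{z^2}2 .
\end{equation}

\begin{thm}\label{main}
For all $2\le N\le n$, all continuous $F$ and $G$, all measurable $\xi$ with values in $[0,1]$, and all $z>0$,
\[
\Pr\{r(\theta_0)\ge z\}\le\Phb(z).
\]
\end{thm}

Let $\tilde r$ be the statistic computed from $1-\xi$, and let $z^2$ be the $(1-\alpha)$ quantile of $\chi_1^2$. By \eqref{dual} the set
\[
I=\{\theta\in[0,1]:\ r(\theta)<z\text{ and }\tilde r(1-\theta)<z\}
\]
is an interval. By Theorem \ref{main} it covers $\theta_0$ with probability at least $1-\alpha$, with error at most $\alpha/2$ on each side.

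The proof uses two deterministic lemmas. Put $b=2/5$. For a monic $P$ with zeros $x_1,\dots,x_N$ in $[0,1]$, define
\[
Q(\la)=\prod_{l=1}^N\{1+\la(x_l-\theta_0)\},\qquad
\pi(P)=\frac{\int_{-b}^0e^{-6.5\la}Q(\la)\,\rd\la}{\int_{-b}^be^{-6.5\la}Q(\la)\,\rd\la}.
\]

\begin{lem}\label{cert}
For $\theta_0\in[0,1]$ and $0<\alpha\le1/2$ there is a continuous concave function $h$ on $\K$ such that, for every such $P$,
\[
N\big\{Th(P)-\theta_0\,h(P'/N)\big\}\ge I[\pi(P)\le\alpha]-\alpha .
\]
\end{lem}

The second lemma makes Laplace's approximation an inequality. It is in the spirit of the bounds of Zubkov \& Serov (2013) and Harremo\"es (2016) for one-parameter families.

\begin{lem}\label{laplace}
Let $\beta>0$ and $a\in\mathbb R$, and let $y_1,\dots,y_N\ge-\beta$ with $\max_ly_l>0$. On $J=(-1/\max_ly_l,\ 1/\beta)$ put
\[
f(\la)=e^{-a\la}\prod_l(1+\la y_l),\qquad f^*(\la)=(1-\beta\la)f(\la).
\]
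Let $\hat\la$ maximize $f^*$, and let $r^*=\operatorname{sign}(\hat\la)\{2\log f^*(\hat\la)\}^{1/2}$. Then
\[
\int_{J\cap(-\infty,0)}f\le\Phb(r^*)\int_Jf .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\alpha=\Phb(z)$. Taking expectations in Lemma \ref{cert} and using Theorem \ref{loo}, we get $\Pr\{\pi(P^\circ)\le\alpha\}\le\alpha$. It remains to show that $r(\theta_0)\ge z$ implies $\pi(P^\circ)\le\alpha$.

The left side of \eqref{dual} increases with each $x_l$. So if $r(\theta_0)\ge z$, then \eqref{dual} also holds at $\theta_0$ for the zeros $x_l^\circ$ of $P^\circ$. In particular some $y_l=x_l^\circ-\theta_0$ is positive. Apply Lemma \ref{laplace} to these $y_l$, with $a=6.5$ and $\beta=1/b=2.5$. For $0\le\la<1/3$,
\[
(1-3\la)^3\le(1-3\la)^2(1-0.5\la)(1-2.5\la)\le e^{-6.5\la}(1-2.5\la).
\]
Hence $\sup_{\la\ge0}\log f^*(\la)\ge z^2/2$. Since $\log f^*$ is concave and vanishes at $0$, this gives $r^*\ge z$. The interval $J$ contains $[-b,b)$ and has right endpoint $b$. Shortening its negative part only lowers the fraction of the integral on the negative side. Thus $\pi(P^\circ)\le\Phb(r^*)\le\alpha$.
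\end{proof}

We now turn to the classical intervals. The likelihood ratio limit is compared with Greenwood's by the following lemma.

\begin{lem}\label{lr}
For every sample and every $z>0$, $\ \theta_L\le\hat\theta-z\sqrt V+z^2/(2N)$.
\end{lem}

\begin{thm}\label{classical}
Let $\kappa(z)=9+6z+4z^2$. For every sample and $\theta\in[0,1]$,
\[
\theta\le\max\big(\theta_L,\ \hat\theta-z\sqrt V\big)-\frac{\kappa(z)}N\quad\text{implies}\quad r(\theta)\ge z .
\]
Consequently, under the conditions of Theorem \ref{main}, each of the lower limits
\[
\theta_L-\frac{\kappa(z)}N\qquad\text{and}\qquad\hat\theta-z\sqrt V-\frac{\kappa(z)}N
\]
exceeds $\theta_0$ with probability at most $\Phb(z)$.
\end{thm}

\begin{proof}
Put $S=N(\hat\theta-\theta)$ and $V_0=\sum_l(x_l-\hat\theta)^2$. By Lemmas \ref{basic}(2) and \ref{lr}, the hypothesis gives
\begin{equation}\label{S}
S\ge z\sqrt{V_0}+9+6z+3.5z^2\ge9+2z^2+z\sqrt{V_0+36+1.75z^2}.
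\end{equation}
We have $\sum_iW_i=S-9$. Since $0\le S\le N$,
\[
\sum_iW_i^2=V_0+S^2/N+27\le U^2,\qquad U=\sqrt{V_0+27+S}.
\]
The inequality between the outer members of \eqref{S} is equivalent to $U\ge z/2+\sqrt{V_0+36+1.75z^2}$. Therefore $U^2-zU\ge V_0+36+1.5z^2$, that is, $S-9\ge zU+1.5z^2$.

All $W_i\ge-3$, so for $0\le\la<1/3$,
\[
\sum_i\log(1+\la W_i)\ge\la(S-9)-\frac{\la^2U^2}{2(1-3\la)}.
\]
At $\la=z/(U+3z)$ the right side is $\la(S-9-zU/2)\ge z^2/2$. This is \eqref{dual}.
\end{proof}

For restricted functionals the choice of $N$ can be avoided, at the price of a larger constant.

\begin{thm}\label{adaptive}
There is an absolute constant $K_0$ with the following property. Let $\xi$ take values in $[0,1]$ and be constant on $(\tau,\infty)$, and let $m=\#\{j:Z_j>\tau\}$. Let $\hat\theta$, $V$ and $\theta_L$ be the usual Kaplan--Meier integral, Greenwood variance and likelihood ratio limit. Then for all $n$, all continuous $F$ and $G$, and all $z>0$,
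\[
\Pr\Big\{m\ge1,\ \ \theta_0<\max\big(\theta_L,\ \hat\theta-z\sqrt V\big)-\frac{K_0(1+z^2)}m\Big\}\le\Phb(z).
\]
\end{thm}

\begin{proof}
Call the event $\mathcal A$. Let $\nu=\E\,m$ and $\zeta=1+z^2$, and let $\phi$ be the standard normal density. Note that $\Phb(z)\ge\phi(z+1)\ge e^{-\zeta}/\sqrt{2\pi}\ge e^{-2\zeta}$. Choose an absolute constant $K_1\ge4$ so large that $\nu\ge K_1\zeta$ implies $2e^{-\nu/8}\le\nu^{-1/2}e^{-\zeta}/\sqrt{2\pi}$.

Suppose first that $\nu<K_1\zeta$. The event $\mathcal A$ requires $m>K_0\zeta$. If $K_0\ge e^2K_1$, Chernoff's bound for the binomial variable $m$ gives $\Pr(\mathcal A)\le e^{-K_0\zeta}\le\Phb(z)$.

Suppose now that $\nu\ge K_1\zeta$. Take $N=\lceil\nu/2\rceil$, which is not random, and $z'=z+N^{-1/2}$. By Chernoff's bounds, the event $N\le m\le4N$ fails with probability at most
\[
2e^{-\nu/8}\le N^{-1/2}\phi(z+1)\le\Phb(z)-\Phb(z').
\]
On that event completion has no effect. Lemma \ref{lr} and the bound $V\le1/N$ then give
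\[
\max\big(\theta_L,\hat\theta-z\sqrt V\big)\le\hat\theta-z'\sqrt V+(1+z^2/2)/N .
\]
Choose $K_0$ so that also $K_0\zeta/4\ge1+z^2/2+\kappa(z+1)$ for all $z>0$. Then $\mathcal A$ and $N\le m\le4N$ together imply $\theta_0<\hat\theta-z'\sqrt V-\kappa(z')/N$. By Theorem \ref{classical} this has probability at most $\Phb(z')$.
\end{proof}

\begin{rem}[Length]
Let $\xi$ be constant on $(\tau,\infty)$ with $\Pr(Z>\tau)>0$. Then $nV$ converges in probability to the efficient variance $\sigma^2$ of the Kaplan--Meier integral (see Andersen et al., 1993). This is the variance that governs the interval of He et al.\ (2012). Assume $\sigma>0$, and choose $N$ with $N/\sqrt n\to\infty$ and $\limsup N/n<\Pr(Z>\tau)$. Then $m\ge N$ with probability tending to one. By Theorem \ref{classical}, the length of $I$ is at most
\[
2z\sqrt V+2\kappa(z)/N=2z\sigma n^{-1/2}\{1+o_p(1)\}.
\]
So the guarantee costs nothing to first order. If $N$ is proportional to $n$, the excess over Greenwood's interval is $O(1/n)$.
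\end{rem}

\begin{rem}[The order $1/m$ is necessary]
Take complete data, $\xi(y)=I[y>\tau]$ and $\theta_0=1-a/n$. With probability tending to $e^{-a}$, every subject survives $\tau$. In that case $m=n$, $\hat\theta=1$ and $V=0$, and the likelihood ratio limit is at least $1-z^2/(2n)$ wherever mass is allowed. For $a=(1+z^2)/2$ we have $e^{-a}>e^{-z^2/2}/2\ge\Phb(z)$. Hence no correction of order $o(1/m)$ makes either limit valid. For Greenwood's limit the factor $1+z^2$ is needed as well.
\end{rem}

\begin{rem}
The constants have not been optimized. For a two-sided 95\% interval $\kappa(z)$ is about $36$, so the widened classical intervals are very conservative unless $N$ is in the hundreds or more. When completion has no effect, the interval $I$ is contained in both of them.
\end{rem}

\section{Several Samples}

Consider $k$ independent censored samples, each with its own size $n_i\ge N$ and its own continuous $F_i$ and $G_i$. Let $\xi_i$ take values in $[0,c_i]$, where $\sum_ic_i=1$, and let
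\[
\theta_0=\sum_{i=1}^k\theta_i,\qquad\theta_i=\int\xi_i\,\rd F_i .
\]
Up to an affine change of scale, any linear combination of bounded functionals has this form.

The pseudo-observations are combined by the finite free convolution of Marcus, Spielman \& Srivastava (2022). Write a monic polynomial of degree $N$ as
\begin{equation}\label{U}
P(u)=\sum_{j=0}^N(-1)^j\binom NjU_ju^{N-j}=\D u^N,\qquad\D=\sum_{j=0}^N\frac{(-1)^jU_j}{j!}\,\partial^j,
\end{equation}
where $\partial=\rd/\rd u$. If $P_1=\D_1u^N$ and $P_2=\D_2u^N$, put $P_1\boxplus P_2=\D_1\D_2u^N$. We use the following theorem of Walsh (1922): {\it if all zeros of $P_1$ lie in a closed half-plane, then every zero of $P_1\boxplus P_2$ is the sum of a point of that half-plane and a zero of $P_2$.} In particular, zeros in $[0,c_1]$ and $[0,c_2]$ give zeros in $[0,c_1+c_2]$.

Let $P_i$ be the polynomial of Section 3 for sample $i$. Define $r(\theta)$ from the zeros of $P_1\boxplus\dots\boxplus P_k$. Let $\hat\theta=\sum_i\hat\theta_i$ and $V=\sum_iV_i$, and define $\theta_L$ from the product of the $k$ likelihoods.

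\begin{thm}\label{several}
Theorems \ref{main} and \ref{classical} hold for $k$ samples, with the same constants.
\end{thm}

\begin{proof}
Let $P_1$ and $P_2$ have zeros in $[0,c_1]$ and $[0,c_2]$, and put $P=P_1\boxplus P_2=\D_2P_1$. On monic polynomials of degree $N-1$, $\D_2$ acts as convolution with $P_2'/N$. So it takes zeros in $[0,c_1]$ to zeros in $[0,c_1+c_2]$.

Let $x$ be a zero of $P_1$ and $p=P_1/(u-x)$. If $\Im t\ge0$, the zeros of $P_1+tp=(u-x+t)p$ lie in the closed lower half-plane. By Walsh's theorem $P+t\D_2p$ does not vanish for $\Im u>0$. Hence $\D_2p$ interlaces $P$. The same holds with the two indices exchanged.

Let $\dot\D$ be the formal derivative of $\D$ with respect to $\partial$. Since $\D(uq)=u\D q+\dot\D q$, we have $M(\D u^N)=-\dot\D u^{N-1}$. The product rule then gives $MP=\D_2MP_1+\D_1MP_2$. By Lemma \ref{spread}(1),
\[
Th(P)\le T(h\circ\D_2)(P_1)+T(h\circ\D_1)(P_2).
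\]
Suppose $P_1$ and $P_2$ are independent and satisfy \eqref{weak}, on their own ranges, with means $\theta_1$ and $\theta_2$. Condition on $P_2$ in the first term and on $P_1$ in the second. As $\D_2P_1'=\D_1P_2'=P'$, we get $\E\,Th(P)\le(\theta_1+\theta_2)\,\E\,h(P'/N)$. By Theorem \ref{loo}, rescaled to $[0,c_i]$, and induction on $k$, inequality \eqref{weak} holds for $P_1^\circ\boxplus\dots\boxplus P_k^\circ$.

Next we check monotonicity. Raising the zero $x$ of $P_1$ by $\varepsilon$ changes $P$ into $P-\varepsilon\D_2p$. By interlacing, $\D_2p/P=\sum_l\omega_l^2/(u-\tilde x_l)$ for a real vector $\omega$, where the $\tilde x_l$ are the zeros of $P$. The new polynomial is thus the characteristic polynomial of $\operatorname{diag}(\tilde x)+\varepsilon\omega\omega^{\mathsf T}$, and its ordered zeros are no smaller. So the zeros of $P_1^\circ\boxplus\dots\boxplus P_k^\circ$ dominate the pseudo-observations. The proof of Theorem \ref{main} now applies unchanged.

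Finally, $U_1$ and $U_1^2-U_2$ are additive under $\boxplus$. By \eqref{W} below, the zeros therefore have mean $\hat\theta$ and satisfy $N^{-2}\sum_l(x_l-\hat\theta)^2\le V$. The proof of Lemma \ref{lr} applies with the numbers $a_j$ of all samples used together. These facts are all that Theorem \ref{classical} needs.
\end{proof}

For example, let $\Delta$ be the difference of the restricted means up to $\tau$ in two arms of a trial. Take $\xi_1(y)=\min(y,\tau)/(2\tau)$ and $\xi_2=1/2-\xi_1$. When both arms have at least $N$ subjects followed beyond $\tau$, the interval of Theorem \ref{several} is
\[
\hat\Delta\pm\big\{z\,\widehat{\mathrm{se}}+2\tau\kappa(z)/N\big\},
\]
with the usual estimate and Greenwood standard error. Otherwise the completed samples are used. The coverage is at least $\Pr(\chi_1^2\le z^2)$, whatever the two lifetime distributions and the two censoring distributions may be.

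\section{Appendix}

\begin{proof}[Proof of Lemma \ref{basic}]
(1) Let $p$ be monic with zeros $x_1,\dots,x_d$. The compression of $\operatorname{diag}(d_1,\dots,d_{d+1})$ to the orthogonal complement of a unit vector $\omega$ has characteristic polynomial $\sum_i\omega_i^2\prod_{j\ne i}(u-d_j)$. Take the diagonal $(x_1,\dots,x_d,v)$ and $\omega=R^{-1/2}(1,\dots,1,\sqrt{R-d})$. The characteristic polynomial is then $L_{R,v}p$. Both assertions follow from the min-max characterization of eigenvalues.

(2) In the notation \eqref{U}, the zeros have mean $U_1$, and
\begin{equation}\label{W}
V_1:=N^{-2}\sum_l(x_l-U_1)^2=(1-1/N)(U_1^2-U_2).
\end{equation}
The map $L_{R,v}$ replaces $U_j$ by $(1-j/R)U_j+(j/R)vU_{j-1}$. Hence $U_1$ follows the recursion \eqref{rec} for $\hat\theta$, and
\[
V_1\leftarrow\Big(1-\frac2R\Big)V_1+\Big(1-\frac1N\Big)\frac{(v-U_1)^2}{R^2}.
\]
Initially $V_1=V$. Since $R>N$, comparison with \eqref{rec} shows that $V_1\le V$ at every step. The bound $V\le1/N$ holds initially, and is preserved because $(1-1/R)/N+1/R^2\le1/N$.
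\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
(1) If $q$ interlaces $P$, the real rational function $q/P$ has negative imaginary part in the upper half-plane and behaves like $1/u$ at infinity. So its poles are simple, and its residues are positive with sum one. Thus $q$ is a convex combination of the distinct polynomials among $p_1,\dots,p_N$. Expand each $q_j$ in this way. By concavity, $\sum_jb_jh(q_j)\ge\sum_pd_ph(p)$, where $p$ runs over these distinct polynomials and $\sum_pd_pp=MP$. They are linearly independent, so $d_p=N^{-1}\sum_{l:p_l=p}x_l$. Hence $\sum_pd_ph(p)=Th(P)$.

(2) Put $\tilde P=L_{R,v}P$, $q_0=P'/N$ and $q_l=L_{R-1,v}\,p_l$. Then $(R-1)q_l=(R-N)p_l+(u-v)p_l'$. From $P=(u-x_l)p_l$ we get
\begin{equation}\label{key}
R\tilde P=(R-1)(u-x_l)q_l+(u-v)p_l .
\end{equation}
Therefore
\[
\frac{R\tilde P}{Nq_0}=(R-N)\frac P{P'}+u-v,\qquad
\frac{R\tilde P}{(R-1)q_l}=u-x_l+\Big\{\frac{R-N}{u-v}+\frac{p_l'}{p_l}\Big\}^{-1}.
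\]
Both right sides have positive imaginary part when $\Im u>0$. So $q_0,q_1,\dots,q_N$ all interlace $\tilde P$.

By \eqref{ids}, $\tilde P'/N=q_0/R+(1-1/R)N^{-1}\sum_{l\ge1}q_l$. Multiply this by $u$, and subtract the average over $l$ of \eqref{key} divided by $R$. The result is
\[
M\tilde P=\frac vR\,q_0+\Big(1-\frac1R\Big)\frac1N\sum_{l=1}^Nx_lq_l .
\]
Now apply (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{cert}]
Besides $b=2/5$ we use $c=9/7$, $\gamma=1/c$ and $K=5.2$. These constants satisfy
\begin{equation}\label{const}
c\ge-\frac{\log(1-b)}b,\qquad\gamma>b,\qquad K-\frac1{\gamma-b}\ge\frac1b,\qquad K+c\le6.5 .
\end{equation}

(A) {\it Construction of $h$.} For a continuous function $q$ on $[-b,b]$ and real $\eta$, put
\[
A(q,\eta)=\alpha\int_0^be^{-\eta\la}q(\la)\,\rd\la,\qquad
B(q,\eta)=(1-\alpha)\int_{-b}^0e^{-\eta\la}q(\la)\,\rd\la,\qquad D=A-B .
\]
If $q>0$, then $D(q,\eta)$ decreases strictly from $\infty$ to $-\infty$ as $\eta$ increases. Denote its zero by $\eta(q)$. Let $\rho(\eta)=\gamma e^{\gamma(\eta-K)}I[\eta\le K]$. This is a probability density, with distribution function $\varrho(\eta)=\min\{1,e^{\gamma(\eta-K)}\}$. For $q>0$ define
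\[
H(q)=\int\min\{A(q,\eta),B(q,\eta)\}\,\rho(\eta)\,\rd\eta .
\]
The functional $H$ is finite, continuous and concave. The linear map $p\mapsto(-\la)^{N-1}p(\theta_0-1/\la)$ takes $\prod(u-x_i)$ to $\prod\{1+\la(x_i-\theta_0)\}$. So it takes $\K$ to functions that are positive on $[-b,b]$. Let $h$ be the composition of this map with $H$.

Fix $P$. Put $y_l=x_l-\theta_0\in[-1,1]$ and $Q_l=Q/(1+\la y_l)$, and let $\bar Q$ be the average of the $Q_l$. Then $h(p_l)=H(Q_l)$, $h(P'/N)=H(\bar Q)$ and $\sum_ly_lQ_l=Q'$. Let $\eta_0=\eta(Q)$ and $\eta_l=\eta(Q_l)$, and define the linear functional
\[
H_0(q)=\int_{\eta<\eta_0}B(q,\eta)\rho(\eta)\,\rd\eta+\int_{\eta>\eta_0}A(q,\eta)\rho(\eta)\,\rd\eta .
\]
We have $H_0\ge H$ on positive functions. With $\Delta_l=H_0(Q_l)-H(Q_l)$ it follows that
\begin{equation}\label{split}
N\{Th(P)-\theta_0h(P'/N)\}=\sum_lx_lH(Q_l)-N\theta_0H(\bar Q)\ge H_0(Q')-\sum_lx_l\Delta_l .
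\end{equation}

(B) {\it We show that $H_0(Q')\ge\varrho(\eta_0)-\alpha$.} Write $f_\eta(\la)=e^{-\eta\la}Q(\la)$. This function is log-concave, with $f_\eta(0)=1$. Integration by parts gives
\begin{equation}\label{parts}
\begin{aligned}
A(Q',\eta)&=\alpha\{f_\eta(b)-1\}+\eta A(Q,\eta),\\
B(Q',\eta)&=(1-\alpha)\{1-f_\eta(-b)\}+\eta B(Q,\eta).
\end{aligned}
\end{equation}
Let $\eta<\eta_0$. Then $B(Q,\eta)<A(Q,\eta)$, and so $\int_{-b}^0f_\eta<\int_0^bf_\eta$ because $\alpha\le1/2$. This forces $f_\eta(-b)\le1$. Otherwise log-concavity would give $f_\eta\ge1$ on $[-b,0]$ and $f_\eta\le1$ on $[0,b]$. Hence $f_\eta\ge f_\eta(-b)$ on $[-b,0]$, and $(1-\alpha)f_\eta(-b)\le B(Q,\eta)/b$.

Put $\chi(\eta)=\min\{A(Q,\eta),B(Q,\eta)\}$. From \eqref{parts} we obtain
\[
H_0(Q')\ge\varrho(\eta_0)-\alpha+\int(\eta-1/b)\,\chi(\eta)\,\rho(\eta)\,\rd\eta .
\]
The function $e^{b\eta}\chi(\eta)$ is nondecreasing. So the last integral is at least a positive multiple of
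\[
\int_{-\infty}^K(\eta-1/b)\,e^{(\gamma-b)\eta}\,\rd\eta ,
\]
which is nonnegative by the third inequality in \eqref{const}.

(C) {\it We show that $\sum_lx_l\Delta_l\le\varrho(\eta_0)$.} First, $\eta_l$ lies between $\eta_0$ and $\eta_0-cy_l$. Indeed, for $|t|\le b$, the ratio $1/(1+t)$ is at most $1$ when $t\ge0$ and at least $1$ when $t\le0$. By \eqref{const}, the ratio $e^{ct}/(1+t)$ satisfies the opposite inequalities. Take $t=\la y_l$ and compare with $D(Q,\eta_0)=0$. This gives
\[
y_lD(Q_l,\eta_0)\le0\le y_lD(Q_l,\eta_0-cy_l),
\]
which proves the claim when $y_l\neq0$. If $y_l=0$, then $\eta_l=\eta_0$.

Now $\Delta_l$ is the integral of $|D(Q_l,\eta)|\rho(\eta)$ between $\eta_0$ and $\eta_l$. On that interval $|D(Q_l,\eta)|$ is largest at $\eta_0$. Therefore
\begin{equation}\label{gap}
\Delta_l\le|D(Q_l,\eta_0)|\,\big|\varrho(\eta_0-cy_l)-\varrho(\eta_0)\big| .
\end{equation}
The function $\log\varrho$ is Lipschitz with constant $\gamma=1/c$. If $y_l\ge0$, the last factor of \eqref{gap} is at most $y_l\varrho(\eta_0)$, and $x_l\le1$. If $y_l<0$, it is at most $(e^{|y_l|}-1)\varrho(\eta_0)$, and $x_l\le1-|y_l|$. Since $(1-t)(e^t-1)\le t$, in both cases
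\[
x_l\Delta_l\le|y_lD(Q_l,\eta_0)|\,\varrho(\eta_0)=-y_lD(Q_l,\eta_0)\,\varrho(\eta_0).
\]
Finally, by linearity, \eqref{parts} and $D(Q,\eta_0)=0$,
\[
-\sum_ly_lD(Q_l,\eta_0)=-D(Q',\eta_0)=1-\alpha f_{\eta_0}(b)-(1-\alpha)f_{\eta_0}(-b)\le1 .
\]

(D) {\it Conclusion.} By (B) and (C), the right side of \eqref{split} is always at least $-\alpha$. If $\pi(P)\le\alpha$, then $D(Q,6.5)\ge0$, so $\eta_0\ge6.5\ge K+c$. In that case $\varrho(\eta_0)=1$ and $\varrho(\eta_0-cy_l)=1$ for all $l$. Every $\Delta_l$ vanishes by \eqref{gap}, and the right side of \eqref{split} is at least $1-\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
Change variables to $t=-\beta^{-1}\log(1-\beta\la)$, so that $f\,\rd\la=f^*\,\rd t$. Put $\varphi(t)=\log f^*(\hat\la)-\log f^*(\la)$. Primes in this proof denote derivatives in $t$.

We claim that
\begin{equation}\label{third}
\varphi'''+\beta\varphi''\le0 .
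\end{equation}
The terms $a\la$ and $-\log(1-\beta\la)$ of $\varphi$ contribute zero to the left side. The term $-\log(1+\la y)$ has derivative $s=-(1-\beta\la)y/(1+\la y)$. A direct calculation gives $\beta-s=(\beta+y)/(1+\la y)\ge0$ and $s'=s(s-\beta)$. So this term contributes $s''+\beta s'=2s^2(s-\beta)\le0$, and \eqref{third} follows.

The function $\log f^*$ has a negative second derivative in $\la$ and tends to $-\infty$ at both ends of $J$. Let $\hat t$ correspond to $\hat\la$. Then $\varphi''(\hat t)>0$, and $w=\operatorname{sign}(t-\hat t)\sqrt{2\varphi}$ is a smooth increasing bijection onto $\mathbb R$. We have
\[
w^3w''=\Gamma,\qquad\text{where }\Gamma=2\varphi\varphi''-(\varphi')^2,\quad\Gamma(\hat t)=0,\quad\Gamma'=2\varphi\varphi''' .
\]
By \eqref{third}, $e^{\beta t}\varphi''$ is nonincreasing. So $\{\varphi''>0\}$ is an initial interval containing $\hat t$. On this interval $\varphi'''<0$, so $\Gamma\ge0$ to the left of $\hat t$ and $\Gamma\le0$ to the right. Beyond this interval $\varphi''\le0$, so again $\Gamma\le0$. Thus $w$ is a concave function of $t$.

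Under the probability density proportional to $f$, the variable $w$ has density proportional to $e^{-w^2/2}\,\rd t/\rd w$. The factor $\rd t/\rd w$ is nondecreasing, so $w$ is stochastically larger than a standard normal variable. The event $\la<0$ is the event $w<-r^*$, and its probability is at most $\Phb(r^*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lr}]
We attach to each subject an empirical influence value $a_j$, computed alongside \eqref{rec}. For the last $N$ subjects start with $a_j=(v_j-\hat\theta)/N$. When a censored subject is added, give it $a=0$ and leave the others unchanged. When an uncensored subject is added, put $d=v-\hat\theta$, using the value of $\hat\theta$ before the update. Give the new subject $a=(1-1/R)d/R$, and replace each existing $a_j$ by $(1-1/R)a_j-d/R^2$. In this step the new subject gets mass $1/R$ and the existing masses are multiplied by $1-1/R$.

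The following relations hold initially, and substitution shows that each step preserves them:
\[
|a_j|\le\frac1N,\qquad\sum_ja_j=\sum_j\hat w_ja_j=0,\qquad\sum_ja_j^2=\sum_j\hat w_ja_jv_j=V .
\]
Moreover $a_j=\hat S_j^{-1}\sum_{i>j}\hat w_ia_i$ for each censored $j$. This holds when $j$ is added, since both sides are then zero. Later steps apply the same affine map to both sides.

For $0\le t<N$, the vector $w_j=\hat w_j(1-ta_j)$ is therefore a probability vector with $\sum_jw_jv_j=\hat\theta-tV$. Its likelihood ratio is $\ell(w)/\ell(\hat w)=\prod_{j=1}^n(1-ta_j)$. Since $\sum_ja_j=0$,
\[
-2\log\{\ell(w)/\ell(\hat w)\}\le\frac{t^2V}{1-t/N}.
\]
If $V=0$ the lemma is trivial. Otherwise choose $t\in(0,N)$ to make the right side equal to $z^2$. Then
\[
tV=\sqrt{z^2V+\frac{z^4}{4N^2}}-\frac{z^2}{2N}\ge z\sqrt V-\frac{z^2}{2N},
\]
and $\theta_L\le\hat\theta-tV$.
\end{proof}

\section*{References}
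{\small\parindent=0pt\parskip=3pt

Andersen, P. K., Borgan, \O., Gill, R. D. \& Keiding, N. (1993). {\it Statistical Models Based on Counting Processes}. Springer.

Bahadur, R. R. \& Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. {\it Ann. Math. Statist.} 27, 1115--1122.

Bitouz\'e, D., Laurent, B. \& Massart, P. (1999). A Dvoretzky--Kiefer--Wolfowitz type inequality for the Kaplan--Meier estimator. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 735--763.

Chen, J., Variyath, A. M. \& Abraham, B. (2008). Adjusted empirical likelihood and its properties. {\it J. Comput. Graph. Statist.} 17, 426--443.

DiCiccio, T., Hall, P. \& Romano, J. (1991). Empirical likelihood is Bartlett-correctable. {\it Ann. Statist.} 19, 1053--1061.

Efron, B. (1967). The two sample problem with censored data. {\it Proc. Fifth Berkeley Symp.} 4, 831--853.

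Emerson, S. C. \& Owen, A. B. (2009). Calibration of the empirical likelihood method for a vector mean. {\it Electron. J. Statist.} 3, 1161--1192.

Fay, M. P., Brittain, E. H. \& Proschan, M. A. (2013). Pointwise confidence intervals for a survival distribution with small samples or heavy censoring. {\it Biostatistics} 14, 723--736.

Fay, M. P., Mateja, A. \& Grieco, M. C. (2026). Comparing two survival functions at a fixed timepoint. arXiv:2607.28929.

{\it Finite-sample nonparametric mean tests: leave-one-out duality and asymptotic optimality} (2026). Preprint.

Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. {\it Math. Methods Statist.} 14, 451--467.

Harremo\"es, P. (2016). Bounds on tail probabilities in exponential families. arXiv:1601.05179.

He, S., Liang, W., Shen, J. \& Yang, G. (2012). Empirical likelihood for right censored lifetime data. arXiv:1203.5955.

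Marcus, A. W., Spielman, D. A. \& Srivastava, N. (2022). Finite free convolutions of polynomials. {\it Probab. Theory Related Fields} 182, 807--848.

Martinez-Taboada, D. \& Ramdas, A. (2026). Gaussian-efficient testing by betting on the mean of bounded data. arXiv:2608.21694.

Ming, J., Ramdas, A., Shen, Y., Wang, R. \& Waudby-Smith, I. (2026). A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.

Murphy, S. A. \& van der Vaart, A. W. (1997). Semiparametric likelihood ratio inference. {\it Ann. Statist.} 25, 1471--1509.

Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. {\it Biometrika} 75, 237--249.

Qin, G. \& Zhao, Y. (2007). Empirical likelihood inference for the mean residual life under random censorship. {\it Statist. Probab. Lett.} 77, 549--557.

Romano, J. P. \& Wolf, M. (2000). Finite sample nonparametric inference and large sample efficiency. {\it Ann. Statist.} 28, 756--778.

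Stein, C. (1986). {\it Approximate Computation of Expectations}. Institute of Mathematical Statistics.

Thomas, D. R. \& Grunkemeier, G. L. (1975). Confidence interval estimation of survival probabilities for censored data. {\it J. Amer. Statist. Assoc.} 70, 865--871.

Tsao, M. (2004). Bounds on coverage probabilities of the empirical likelihood ratio confidence regions. {\it Ann. Statist.} 32, 1215--1221.

Vlassis, N. \& Thomas, P. S. (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.

Walsh, J. L. (1922). On the location of the roots of certain types of polynomials. {\it Trans. Amer. Math. Soc.} 24, 163--180.

Wang, Q.-H. \& Jing, B.-Y. (2001). Empirical likelihood for a class of functionals of survival distribution with censored data. {\it Ann. Inst. Statist. Math.} 53, 517--527.

Zhou, M. (2016). {\it Empirical Likelihood Method in Survival Analysis}. CRC Press.

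Zubkov, A. M. \& Serov, A. A. (2013). A complete proof of universal inequalities for the distribution function of the binomial law. {\it Theory Probab. Appl.} 57, 539--544.
\par}

\end{document}
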